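# A short proof of the He–Van Oystaeyen–Zhang theorem on Hopf dense Galois extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Van Oystaeyen and Zhang characterized Hopf dense Galois extensions $A/A^H$ by an equivalence of quotient categories. They deduced that $A\#H\cong\operatorname{End}(A_{A^H})$ when $A$ has depth at least two. We give a short direct proof of their whole theorem. The isomorphism comes from one exact sequence of $A$-modules, and needs neither semisimplicity of $H$ nor a chain condition on $A$. The equivalence comes from a dimension count, and needs the noetherian condition on only one side.

## 1. The theorem

We work over an arbitrary field $k$. Modules are right modules unless stated otherwise. Let $H$ be a finite-dimensional Hopf algebra, and let $t\ne0$ be a left integral, so that $ht=\varepsilon(h)t$ for all $h\in H$. Let $A$ be a left $H$-module algebra, and put
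$$B=A\#H,\qquad R=A^H,\qquad I=AtA\subseteq B,\qquad E=\operatorname{End}(A_R).$$
We write $ah$ for $a\#h$, so that $ha=\sum(h_1\cdot a)h_2$. The algebra $B$ acts on $A$ from the left by $(ah)\cdot c=a(h\cdot c)$. This action defines an algebra homomorphism $\varphi:B\to E$.

The $H$-action corresponds to a coaction $b\mapsto\sum b_0\otimes b_1\in A\otimes H^*$, where $h\cdot b=\sum b_1(h)b_0$. The extension $A/R$ is *right $H^*$-dense Galois* if
$$\beta:A\otimes_RA\to A\otimes H^*,\qquad a\otimes b\mapsto\sum ab_0\otimes b_1,$$
has finite-dimensional cokernel.

A module $M$ over an algebra $\Lambda$ is *torsion* if $\dim m\Lambda<\infty$ for all $m\in M$. Finitely generated torsion modules are finite-dimensional. If $\Lambda$ is right noetherian, the torsion modules therefore form a Serre subcategory of $\operatorname{Mod}\Lambda$. The quotient category is denoted by $\operatorname{QMod}\Lambda$.

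For an $A$-module $M$, let
$$\tau M=\{m\in M:\dim mA<\infty\}.$$
The functor $\tau$ is additive and left exact. By definition, $\operatorname{depth}A_A\ge2$ means that $\tau A=0$ and $\mathrm R^1\tau(A)=0$.

For a $B$-module $M$, the *largest $t$-torsion submodule* is
$$T(M)=\{m\in M:\dim mAt<\infty\}.$$
It is a submodule because $At=Bt$ is a left ideal of $B$.

**Theorem.** *Consider the following statements.*

- (i) *$A/R$ is right $H^*$-dense Galois.*
- (ii) *$T(M)$ is finite-dimensional for every finitely generated $B$-module $M$.*
- (iii) *$B/I$ is finite-dimensional.*
- (iv) *The functor $-\otimes_BA$ induces an equivalence $\operatorname{QMod}B\to\operatorname{QMod}R$.*
- (v) *$\varphi:A\#H\to\operatorname{End}(A_R)$ is an isomorphism of algebras.*

*Then:*

1. *Statements (i) and (iii) are equivalent. If $\operatorname{depth}A_A\ge2$, they imply (v).*
2. *If $A$ is right noetherian, then (i)–(iii) are equivalent.*
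3. *If $A$ is right noetherian and $H$ is semisimple, then (i)–(iv) are equivalent.*

The main theorem of He, Van Oystaeyen and Zhang [HVZ, Introduction and §§2–3] is the case where $H$ is semisimple, $A$ is noetherian on both sides, and $\operatorname{char}k=0$.

## 2. Earlier proofs and what is new

**Earlier proofs.** Mori and Ueyama [MU] proved part of the theorem for finite groups acting on graded algebras.

In [HVZ], the equivalence of (i)–(iv) uses finite generation of $A$ over $R$ on both sides, the section functor of $\operatorname{QMod}R$, and a recognition theorem for quotient functors. Statement (v) is then derived from (iv) through a Morita theorem for quotient categories. This requires transferring the depth hypothesis from $A$ to $B$, by an $H$-action on Ext groups, and then to $A_R$, by a spectral sequence. Bao, He and Zhang [BHZ] proved analogues for other dimension functions under Cohen–Macaulay hypotheses.

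The shortest route to (v) that we know in the literature uses Buchweitz's criterion [Bu, Proposition 2.9]. For an idempotent $e\in B$, the map $B\to\operatorname{End}_{eBe}(Be)$ is bijective if and only if $\operatorname{Ext}^i_B(B/BeB,B)=0$ for $i=0,1$. Zhu [Zh] applies this criterion to semisimple Hopf actions. For the present theorem, that route has three parts:

- proving the criterion, by dualizing the four-term exact sequence of the multiplication map $Be\otimes_{eBe}eB\to B$;
- translating depth into the vanishing of Ext groups over $A$;
- changing rings from $\operatorname{Ext}_A$ to $\operatorname{Ext}_B$.

Recently, Chen, Li and Wu gave a general criterion for a Morita context to induce an equivalence of quotient categories [CLW, Theorem 1.2]. From their theory they obtain a sufficient condition for (v) for nonsemisimple actions on noetherian Cohen–Macaulay domains [CLW, Theorem 1.4].

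**What is new.** Our contribution is a proof that dispenses with these intermediate results.

- We prove (v) by applying $\tau$ to the sequence of *$A$-modules* $0\to B\to E\to E/B\to0$. The depth hypothesis is used exactly as defined. No quotient category, grade criterion or comparison of Ext groups occurs.
- We prove (iii)⇒(ii) using a linear map $N\to(Nt)^n$ with finite-dimensional kernel. This removes the need for $A$ to be finitely generated as a left $R$-module.
- We prove (iv) by checking directly that the usual adjoint pair of an idempotent descends to the quotients. No section functor or Tor computation is needed.

The weaker hypotheses in the Theorem result from these simplifications. Section 5 shows that the same argument also removes two hypotheses from [CLW, Theorem 1.4].

Several ingredients are classical, and we include their proofs. Step 1 is the computation of Cohen, Fischman and Montgomery [CFM], also used in [HVZ]. Identity (2) is the familiar fact that rank-one operators generate a left ideal, as in Rieffel's proof of Wedderburn's theorem [Ri]. The facts about corner rings in Step 4 are standard.

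## 3. Background

Besides the long exact sequence of a derived functor, we quote two textbook results.

**Integrals** (Larson–Sweedler; see [Mo, §§2.1–2.2]). The antipode $S$ of $H$ is bijective, the space of left integrals is $kt$, and
$$\theta:H^*\to H,\qquad \xi\mapsto\sum\xi(t_1)t_2,$$
is bijective. If $H$ is semisimple, then $\varepsilon(t)\ne0$, and left and right integrals coincide.

**Serre quotients** (see [St, Tag 02MS and its proof]). Call a module map a *weak isomorphism* if its kernel and cokernel are torsion. The category $\operatorname{QMod}\Lambda$ is obtained from $\operatorname{Mod}\Lambda$ by inverting the weak isomorphisms, and its zero objects are exactly the torsion modules. Thus functors that preserve weak isomorphisms descend to the quotients, as do natural transformations between such functors.

We also record three elementary facts about $B$.

First, multiplication $H\otimes A\to B$ is bijective, with inverse $ah\mapsto\sum h_2\otimes S^{-1}(h_1)\cdot a$. So $B=AH=HA$, and **$B$ is a free right $A$-module of finite rank**. In particular, $B$ is right noetherian if $A$ is.

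Second, $th$ is a left integral for every $h\in H$, so $tH=kt$. Hence $tB=tA$. Since also $Bt=At$, the subspace **$I=AtA=BtB$ is a two-sided ideal**.

Third, $hat=\sum(h_1\cdot a)h_2t=(h\cdot a)t$. Therefore
$$x\,at=(x\cdot a)\,t\qquad(x\in B,\ a\in A).\tag{1}$$

## 4. Proof of the Theorem

### Step 1. (i)⇔(iii)

For $a,b\in A$,
$$(\mathrm{id}\otimes\theta)\beta(a\otimes b)=\sum a(t_1\cdot b)t_2=atb.$$
So the bijection $\mathrm{id}\otimes\theta:A\otimes H^*\to B$ identifies $\operatorname{coker}\beta$ with $B/I$.

### Step 2. (iii) and $\operatorname{depth}A_A\ge2$ imply (v)

Since $B_A$ is free of finite rank, $\tau B=0$ and $\mathrm R^1\tau(B)=0$. For an element $m$ of any $B$-module $M$, we have:

- **(a)** If $mI=0$, then $m\in\tau M$. Indeed, $mB$ is a quotient of $B/I$.
- **(b)** If $m\in\tau M$, then $mB\subseteq\tau M$. Indeed, $mB=(mA)H$ is finite-dimensional.

If $\varphi(x)=0$, then $xI=0$ by (1), so $x\in\tau B=0$ by (a). Thus $\varphi$ is injective, and we regard $B$ as a subalgebra of $E$. In the algebra $E$,
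$$f\,at=f(a)\,t\qquad(f\in E,\ a\in A),\tag{2}$$
because $t\cdot c\in R$ for every $c\in A$, and so $f(a(t\cdot c))=f(a)(t\cdot c)$.

By (2), $EI\subseteq B$. Hence $\tau(E/B)=E/B$ by (a).

If $f\in\tau E$, then (2) and (b) give $f(a)t\in B\cap\tau E=\tau B=0$ for all $a\in A$. Since $f(a)t=f(a)\#t$ and $t\ne 0$, this forces $f=0$. Hence $\tau E=0$.

Applying $\tau$ to $0\to B\to E\to E/B\to0$ now gives an exact sequence
$$0=\tau E\longrightarrow E/B\longrightarrow\mathrm R^1\tau(B)=0.$$
So $E=B$. This proves part 1.

### Step 3. (ii)⇔(iii) when $A$ is right noetherian

Since $T(B/I)=B/I$, statement (ii) implies (iii).

Conversely, assume (iii). Let $M$ be a finitely generated $B$-module, and put $N=T(M)$. As $B$ is right noetherian, we can write
$$N=\sum_{j=1}^s m_jB,\qquad I=\sum_{i=1}^n a_itB\qquad(m_j\in N,\ a_i\in A).$$
The space $Nt=\sum_j m_jAt$ is finite-dimensional by the definition of $T(M)$. Consider the linear map
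$$N\longrightarrow(Nt)^n,\qquad m\longmapsto(ma_1t,\dots,ma_nt).$$
Its kernel is $\{m\in N:mI=0\}$, which is a $B$-submodule of $M$. The kernel is therefore a finitely generated $B/I$-module, and so is finite-dimensional. Hence $N$ is finite-dimensional. This proves part 2.

### Step 4. (ii)⇒(iv)⇒(iii) when, in addition, $H$ is semisimple

Rescale $t$ so that $\varepsilon(t)=1$. Then $t^2=t$ and $t\cdot A=R$. By (1), the map $a\mapsto at$ identifies the algebra $R$ with $tBt$, and the bimodule ${}_BA_R$ with $Bt$. So $-\otimes_BA$ is the exact functor
$$F:\operatorname{Mod}B\to\operatorname{Mod}R,\qquad FM=Mt.$$

Every $R$-submodule $L\subseteq Mt$ satisfies $(LB)t=L(tBt)=L$. Thus $L\mapsto LB$ preserves strict inclusions, and $F$ takes noetherian modules to noetherian modules. In particular, $R=F(tB)$ is right noetherian. Also, $F$ takes torsion modules to torsion modules, since $mR\subseteq mB$. So $F$ induces the functor $\operatorname{QMod}B\to\operatorname{QMod}R$ in (iv).

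**(iv)⇒(iii).** We have $F(B/I)=0$, so (iv) makes $B/I$ zero in $\operatorname{QMod}B$. It is thus a cyclic torsion module, hence finite-dimensional.

**(ii)⇒(iv).** Suppose that $Mt$ is torsion, and let $N\subseteq M$ be a cyclic submodule. The $R$-module $Nt$ is noetherian and torsion, hence finite-dimensional. So $N=T(N)$, and $N$ is finite-dimensional by (ii). Thus $M$ is torsion if and only if $FM$ is torsion. Since $F$ is exact,
$$u\text{ is a weak isomorphism}\iff Fu\text{ is a weak isomorphism}.\tag{3}$$

Let $G=-\otimes_RtB$, and consider the natural maps
$$\eta_L:L\to FGL,\quad l\mapsto l\otimes t,\qquad\qquad \mu_M:GFM\to M,\quad m\otimes x\mapsto mx.$$
The map $\eta_L$ is an isomorphism, because $FGL=L\otimes_RtBt$. So $FG\cong\mathrm{id}$, and (3) shows that $G$ preserves weak isomorphisms.

Moreover, $F\mu_M\circ\eta_{FM}=\mathrm{id}$, so $F\mu_M$ is an isomorphism. By (3), $\mu_M$ is a weak isomorphism.

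Thus $F$ and $G$ both descend to the quotient categories, where $\eta$ and $\mu$ are natural isomorphisms. The induced functors are mutually quasi-inverse equivalences. This proves part 3. ∎

## 5. A by-product

This section is not needed for the Theorem. A noetherian algebra $A$ is *GK-Cohen–Macaulay of dimension $d$* if $\operatorname{GKdim}A=d<\infty$ and
$$\min\{i:\operatorname{Ext}_A^i(M,A)\ne0\}=d-\operatorname{GKdim}M$$
for every nonzero finitely generated module $M$. The following statement is [CLW, Theorem 1.4] without its assumptions that $A$ is a domain and a faithful $H$-module.

**Corollary.** *Let a finite-dimensional Hopf algebra $H$ act on a noetherian GK-Cohen–Macaulay algebra $A$ of dimension $d\ge2$. If $\operatorname{GKdim}B/I\le d-2$, then $\varphi$ is an isomorphism.*

*Proof.* Redefine $\tau M=\{m\in M:\operatorname{GKdim}mA\le d-2\}$. Here
$$\operatorname{GKdim}mA=\sup_V\ \limsup_{n\to\infty}\ \log_n\dim mV^n,$$
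where $V$ ranges over the finite-dimensional subspaces of $A$ containing $1$.

The right ideals $L$ with $\operatorname{GKdim}A/L\le d-2$ are closed under finite intersections, and $\tau=\varinjlim_L\operatorname{Hom}_A(A/L,-)$. So $\tau$ is left exact, and the Cohen–Macaulay condition gives
$$\mathrm R^i\tau(A)=\varinjlim_L\operatorname{Ext}_A^i(A/L,A)=0\qquad(i=0,1).$$
Step 2 therefore applies once we check (a) and (b).

For (a), if $mI=0$, then $\dim mV^n\le\dim\overline V^{\,n}$, where $\overline V$ is the image of $V$ in $B/I$. So $\operatorname{GKdim}mA\le d-2$.

For (b), let $x\in B$. Any $V$ can be enlarged to a finite-dimensional $H$-stable subspace with $x\in VH$. Then $HV\subseteq VH$, so $mxV^n\subseteq mV^{n+1}H$. Hence $\dim mxV^n\le(\dim H)(\dim mV^{n+1})$, and $\operatorname{GKdim}mxA\le\operatorname{GKdim}mA$. ∎

## References

[BHZ] Y.-H. Bao, J.-W. He and J. J. Zhang, *Pertinency of Hopf actions and quotient categories of Cohen–Macaulay algebras*, J. Noncommut. Geom. 13 (2019); arXiv:1603.02346.

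[Bu] R.-O. Buchweitz, *Morita contexts, idempotents, and Hochschild cohomology, with applications to invariant rings*, Contemp. Math. 331 (2003); arXiv:math/0301347.

[CFM] M. Cohen, D. Fischman and S. Montgomery, *Hopf Galois extensions, smash products, and Morita equivalence*, J. Algebra 133 (1990), 351–372.

[CLW] X. Chen, H. Li and Q. Wu, *Quotient Morita theory with applications*, arXiv:2609.39160 (2026).

[HVZ] J.-W. He, F. Van Oystaeyen and Y. Zhang, *Hopf dense Galois extensions with applications*, J. Algebra 476 (2017); arXiv:1512.07439.

[Mo] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

[MU] I. Mori and K. Ueyama, *Ample group action on AS-regular algebras and noncommutative graded isolated singularities*, Trans. Amer. Math. Soc. 368 (2016), 7359–7383.

[Ri] M. A. Rieffel, *A general Wedderburn theorem*, Proc. Nat. Acad. Sci. U.S.A. 54 (1965), 1513.

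[St] The Stacks Project Authors, *The Stacks Project*, chapter "Homological Algebra", section "Serre subcategories".

[Zh] R. Zhu, *Auslander theorem for PI Artin–Schelter regular algebras*, arXiv:2205.07291.
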